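\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,urlcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Gb}{\overline{G}}
\newcommand{\id}{\mathrm{id}}

\title[The Sylow decomposition of finite cycle sets]{A direct proof of the Sylow decomposition of finite cycle sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feingesicht showed that a finite cycle set can be rebuilt from cycle sets of prime-power Dehornoy class, by forming the Zappa--Sz\'ep product of their germs. We give a short proof from the cycle set axiom alone, without I-structures, braces or Garside theory. The relations of the germ say that certain permutations commute, and this identifies the germ with a group of monomial matrices. Its Sylow subgroups are then obtained by restricting which roots of unity may occur as entries.
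\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The study of set-theoretical solutions of the Yang--Baxter equation goes back to a problem of Drinfeld (\cite{drinfeld}). The involutive non-degenerate ones were investigated through their structure groups and monoids in \cite{etingof,istruct}, and Rump (\cite{rump}) encoded them by a single binary operation, giving the notion of a cycle set. To a finite cycle set, Dehornoy (\cite{note,rcc}) attached an integer $d$, its class, and a finite quotient of the structure group, its germ. Feingesicht then proved the following result, whose precise form is Theorem \ref{main} below:

\begin{thm*}[\cite{sylows}]
The germ of a finite cycle set is the Zappa--Sz\'ep product of germs of cycle sets of prime-power class, and the cycle set can be reconstructed from this product.
\end{thm*}

The proof in \cite{sylows} starts from the I-structure of the structure group (\cite{etingof,istruct}) and from Dehornoy's faithful representation (\cite{rcc}). It turns the structure group into a brace (\cite{rump07,leftbrace}) and the germ into a quotient brace, finds the factors as left ideals, and returns to the cycle set through the Garside monoid. The factors are cablings in the sense of Lebed, Ram\'irez and Vendramin (\cite{lebed}). Dietzel (\cite{dietzel}) has recently developed cabling, and its relation to Sylow subgroups, from the brace structure of the permutation group instead. All these arguments are short once the brace is available, but they rest on the theorem that it exists.

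The proof given here quotes no result on cycle sets and takes place in finite groups. Its main step concerns the maps $g\mapsto g\,\psi_g(s)$ of the germ, where $\psi$ is the natural action on the cycle set. The two families of defining relations say that these maps commute and that their $d$-th powers are trivial. It follows at once that the germ is a group of monomial matrices containing exactly one element for each diagonal of $d$-th roots of unity. For $e\mid d$, the matrices whose non-zero entries are $e$-th roots of unity then form a subgroup, which is again a germ, and the decomposition follows by counting.

Several ingredients are borrowed, although we reprove them all. The matrices $\Theta(s)$, the map $\Phi$ and the statement of Proposition \ref{germ} are Dehornoy's (\cite{note,rcc}). The proof of non-degeneracy in Lemma \ref{perm} is a variant of that of Bonatto, Kinyon, Stanovsk\'y and Vojt\v echovsk\'y (\cite[Theorem 2.1]{latin}). Lemma \ref{rows}(iii) is the computation by which structure groups are recognized in \cite{sylows}. In hindsight, our commuting maps are the elementary steps of the I-structure, that is, the additive translations of the brace. The simplification consists in defining them directly on the presented germ, where their properties are immediate, and in obtaining the factors as intersections of matrix groups.

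Section 1 sets up the notation and one computation with monomial matrices. Section 2 treats the class and the germ. Section 3 proves the theorem, and ends with a converse which is not needed for its proof.

\section{Preliminaries}

Throughout, $S$ is a finite set of size $n\geq1$. By an \emph{operation} we mean a map $*\colon S\times S\to S$ such that each $\psi_s\colon t\mapsto s*t$ is a permutation of $S$. We extend $\psi$ to words over $S$ by $\psi_{vw}=\psi_w\circ\psi_v$.

\subsection{Cycle sets}

\begin{defi}[\cite{rump}]
An operation makes $S$ a cycle set if, for all $s,t,u\in S$,
\begin{equation}\label{law}
(s*t)*(s*u)=(t*s)*(t*u).
\end{equation}
Its structure group is then $G=\langle S\mid s(s*t)=t(t*s)\text{ for }s,t\in S\rangle$.
\end{defi}

Thus \eqref{law} says that the words $s(s*t)$ and $t(t*s)$ have the same image under $\psi$.

For any operation and any $k\geq0$, put
\[
T(s)=s*s,\qquad s^{[k]}=s\,T(s)\cdots T^{k-1}(s),\qquad \Phi(s,t)=(s*s,s*t).
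\]
Here $s^{[k]}$ is a word of length $k$, written $ks$ in \cite{sylows}. Since $s^{[k+1]}=s^{[k]}\,T^k(s)$, induction on $k$ gives
\begin{equation}\label{power}
\psi_{s^{[k]}}(s)=T^k(s),\qquad
\Phi^k(s,t)=\bigl(\psi_{s^{[k]}}(s),\psi_{s^{[k]}}(t)\bigr).
\end{equation}

\subsection{Monomial matrices}

Let $\zeta_m=\exp(2i\pi/m)$ and $\mu_m=\langle\zeta_m\rangle$. We write $\Sigma^m$ for the group of monomial matrices indexed by $S$ with non-zero entries in $\mu_m$, and $\mu_m^S$ for its subgroup of diagonal matrices. If $e\mid m$ then $\Sigma^e\subseteq\Sigma^m$; this inclusion is the embedding $\iota_e^m$ of \cite{sylows}.

Suppose that row $s$ of a monomial matrix $g$ has its non-zero entry $g_s$ in column $\psi_g(s)$. Then $g$ is determined by its \emph{permutation} $\psi_g$ and its \emph{diagonal part} $D(g)=\operatorname{diag}(g_s)_{s\in S}$, and
\begin{equation}\label{product}
\psi_{gh}=\psi_h\circ\psi_g,\qquad (gh)_s=g_s\,h_{\psi_g(s)}.
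\end{equation}
Let $D_s(z)$ be the diagonal matrix with $z$ in position $s$ and $1$ elsewhere on the diagonal.

\begin{defi}[\cite{rcc}]
Given an operation $*$ and a root of unity $z$, let $\Theta_{*,z}(s)$ be the monomial matrix with permutation $\psi_s$ and diagonal part $D_s(z)$. We extend $\Theta_{*,z}$ multiplicatively to words, so that $\Theta_{*,z}(w)$ has permutation $\psi_w$.
\end{defi}

\begin{lem}\label{rows}
Let $*$ be any operation, let $\Theta=\Theta_{*,z}$, and let $s,t\in S$.
\begin{enumerate}[label=(\roman*)]
\item For every monomial matrix $g$, we have $D\bigl(g\,\Theta(\psi_g(s))\bigr)=D(g)D_s(z)$.
\item For every $k\geq0$, we have $D\bigl(\Theta(s^{[k]})\bigr)=D_s(z^k)$.
\item The matrices $\Theta(s)\Theta(s*t)$ and $\Theta(t)\Theta(t*s)$ have the same diagonal part. They are equal for all $s,t$ if and only if $(S,*)$ is a cycle set.
\end{enumerate}
\end{lem}

\begin{proof}
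Point (i) is a case of \eqref{product}. It gives (ii) by induction, since $s^{[k+1]}=s^{[k]}\,\psi_{s^{[k]}}(s)$ by \eqref{power}. It also shows that both matrices in (iii) have diagonal part $D_s(z)D_t(z)$, and the equality of their permutations is \eqref{law}.
\end{proof}

\section{Dehornoy's class and the germ}

In this section $(S,*)$ is a cycle set.

\begin{lem}[\cite{rump,note}]\label{perm}
The map $\Phi$ is a permutation of $S\times S$.
\end{lem}

\begin{proof}
Taking $u=t$ in \eqref{law} gives $(t*s)*T(t)=T(s*t)$. For fixed $t$, the element $t*s$ runs through $S$, so every $\psi_v$ maps the finite set $T(S)$ into itself, hence onto itself. As $\psi_v(v)\in T(S)$, we get $v\in T(S)$ for all $v\in S$. So $T$ is bijective, and therefore so is $\Phi\colon(s,t)\mapsto(T(s),\psi_s(t))$.
\end{proof}

\begin{defi}[\cite{note,rcc}]
The class of $(S,*)$ is the least $d\geq1$ such that $\psi_{s^{[d]}}=\id$ for all $s\in S$. The germ of $(S,*)$ is the group
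\[
\Gb=\bigl\langle S\bigm| s(s*t)=t(t*s),\ s^{[d]}=1\text{ for }s,t\in S\bigr\rangle.
\]
\end{defi}

By \eqref{power} and Lemma \ref{perm}, the class exists and \emph{is the order of $\Phi$}.

\begin{prop}[\cite{rcc}]\label{germ}
The map $\Theta=\Theta_{*,\zeta_d}$ induces a morphism $\Gb\to\Sigma^d$, and $D\circ\Theta\colon\Gb\to\mu_d^S$ is a bijection. In particular, $\Theta$ is faithful and $|\Gb|=d^n$.
\end{prop}

\begin{proof}
By Lemma \ref{rows}(ii), (iii) and the definition of $d$, the map $\Theta$ respects the relations. So it is defined on $\Gb$, and each $g\in\Gb$ has a well-defined permutation $\psi_g$. For $s\in S$, consider
\[
\tau_s\colon\Gb\to\Gb,\qquad \tau_s(g)=g\,\psi_g(s).
\]
Writing $u=\psi_g(s)$ and $v=\psi_g(t)$, and using \eqref{power} for the last equality, we have
\[
\tau_t\tau_s(g)=g\,u\,(u*v),\qquad
\tau_s\tau_t(g)=g\,v\,(v*u),\qquad
\tau_s^k(g)=g\,u^{[k]}.
\]
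The relations of $\Gb$ therefore say that the $\tau_s$ commute and that $\tau_s^d=\id$. Hence the group $\mu_d^S\simeq(\mathbb Z/d\mathbb Z)^n$ acts on the set $\Gb$, with $D_s(\zeta_d)$ acting as $\tau_s$.

For $g\in\Gb$ and $u\in S$ we have $gu=\tau_s(g)$ with $s=\psi_g^{-1}(u)$, so $g$ and $gu$ lie in the same orbit. As $S$ generates $\Gb$, there is only one orbit: the map $\nu\colon\mu_d^S\to\Gb$, $a\mapsto a\cdot1$, is surjective. By Lemma \ref{rows}(i), applying $\tau_s$ to $g$ multiplies $D(\Theta(g))$ by $D_s(\zeta_d)$. Thus $D\circ\Theta\circ\nu=\id$, so $\nu$ is bijective with inverse $D\circ\Theta$.
\end{proof}

We henceforth view every germ as a group of matrices by means of $\Theta$. In this form the germ determines the operation:
\begin{equation}\label{recover}
s*t=\psi_g(t),\quad\text{where $g$ is the only element of $\Gb$ with $D(g)=D_s(\zeta_d)$.}
\end{equation}

\begin{rmk}
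In \cite{sylows} the germ is introduced as the quotient of $G$ by the subgroup generated by the $s^{[d]}$. This is the same group. Indeed, the $\tau_s$ are defined and commute already on $G$, and the equality $\tau_t\tau_s^d(1)=\tau_s^d\tau_t(1)$ reads $s^{[d]}\,t=t\,(t*s)^{[d]}$. So conjugation by $t$ permutes the $s^{[d]}$, and the subgroup they generate is normal.
\end{rmk}

\section{Sylow subgroups and reconstruction}

Two subgroups $H,K$ of a group are said to \emph{commute} if $HK=KH$. A group is the \emph{Zappa--Sz\'ep product} $H_1\bowtie\dots\bowtie H_r$ of subgroups $H_i$ if they commute pairwise and every element is uniquely a product $h_1\cdots h_r$ with $h_i\in H_i$.

Let $(S,*)$ be a cycle set of class $d$, with germ $\Gb\subseteq\Sigma^d$ and $\Theta=\Theta_{*,\zeta_d}$. For each divisor $e$ of $d$, define a subgroup and an operation by
\[
\Gb_e=\Gb\cap\Sigma^e,\qquad s*_et=\psi_{s^{[d/e]}}(t).
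\]
In the language of \cite{lebed}, $*_e$ is the $(d/e)$-cabling of $*$. Write $\Phi_e(s,t)=(s*_es,s*_et)$. Proposition \ref{germ} and \eqref{power} give, respectively,
\begin{equation}\label{part}
|\Gb_e|=e^n,\qquad \Phi_e=\Phi^{d/e}.
\end{equation}

\begin{lem}\label{factor}
The pair $(S,*_e)$ is a cycle set of class $e$, and its germ is $\Gb_e$.
\end{lem}

\begin{proof}
Let $\Theta_e=\Theta_{*_e,\zeta_e}$. By Lemma \ref{rows}(ii), we have $\Theta_e(s)=\Theta(s^{[d/e]})\in\Gb_e$. Elements of $\Gb$ with the same diagonal part are equal, so Lemma \ref{rows}(iii), applied to $*_e$, shows that $(S,*_e)$ is a cycle set. Its class is the order of $\Phi^{d/e}$, which is $e$. Its germ is generated by the $\Theta_e(s)$ and has order $e^n$ by Proposition \ref{germ}, so it is the whole of $\Gb_e$.
\end{proof}

\begin{thm}[\cite{sylows}]\label{main}
Let $(S,*)$ be a finite cycle set of class $d=\alpha_1\cdots\alpha_r$, where the $\alpha_i>1$ are powers of distinct primes $p_i$.
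\begin{enumerate}[label=(\roman*)]
\item Each $(S,*_{\alpha_i})$ is a cycle set of class $\alpha_i$, whose germ $\Gb_{\alpha_i}$ is a Sylow $p_i$-subgroup of $\Gb$.
\item We have $\Gb=\Gb_{\alpha_1}\bowtie\dots\bowtie\Gb_{\alpha_r}$.
\item The operation $*$ is recovered from this product by \eqref{recover}. Explicitly, if $u_1,\dots,u_r$ are integers with $\sum_i u_i\,d/\alpha_i\equiv1\pmod d$, then
\[
(s*s,s*t)=\Phi_{\alpha_r}^{u_r}\circ\dots\circ\Phi_{\alpha_1}^{u_1}(s,t).
\]
\end{enumerate}
\end{thm}

For $d=1$ we have $s*t=t$, the germ is trivial, and all the products are empty.

\begin{proof}
Point (i) follows from Lemma \ref{factor}, as $|\Gb_{\alpha_i}|=\alpha_i^n$ and $|\Gb|=d^n$.

Let $a,b$ be coprime divisors of $d$. The subgroups $\Gb_a$ and $\Gb_b$ of $\Gb_{ab}$ have coprime orders, so multiplication $\Gb_a\times\Gb_b\to\Gb_{ab}$ is injective. Both sides have $(ab)^n$ elements, so it is bijective. In particular $\Gb_a\Gb_b=\Gb_{ab}=\Gb_b\Gb_a$, and (ii) follows by multiplying the factors one at a time.

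In (iii), the $u_i$ exist by B\'ezout's identity, and by \eqref{part} the displayed composite is $\Phi^{\sum_i u_id/\alpha_i}=\Phi$.
\end{proof}

For two factors, the formula in (iii) is the construction of \cite[Algorithm 1]{sylows}.

\begin{ex}
Take $S=\mathbb Z/6\mathbb Z$ with $s*t=t+1$. Then $\Phi(s,t)=(s+1,t+1)$, so $d=6$. The factors are $s*_2t=t+3$ and $s*_3t=t+2$, with germs of orders $2^6$ and $3^6$, and $\Phi=\Phi_3^2\circ\Phi_2$.
\end{ex}

The same tools give the reverse construction of \cite{sylows}. They also show that the class of the product, which is there only asserted to divide the product of the classes, is equal to it.

\begin{prop}\label{converse}
Let $(S,*')$ and $(S,*'')$ be cycle sets of coprime classes $a$ and $b$, whose germs $A$ and $B$ commute in $\Sigma^{ab}$. Then $AB$ is the germ of a cycle set of class $ab$.
\end{prop}

\begin{proof}
The set $H=AB$ is a group of order $(ab)^n$. If $g\in A$ and $h\in B$ satisfy $D(gh)=1$, then by \eqref{product} their non-zero entries lie in $\mu_a\cap\mu_b=\{1\}$, so $g=h=1$ by Proposition \ref{germ}. Since $D(f)=D(f')$ implies $D(f^{-1}f')=1$, the map $D\colon H\to\mu_{ab}^S$ is injective, hence bijective.

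Let $x_s\in H$ have diagonal part $D_s(\zeta_{ab})$ and put $s*t=\psi_{x_s}(t)$, so that $x_s=\Theta_{*,\zeta_{ab}}(s)$. By Lemma \ref{rows}(iii), $(S,*)$ is a cycle set. By Lemma \ref{rows}(ii), the elements $\Theta_{*,\zeta_{ab}}(s^{[b]})$ and $\Theta_{*',\zeta_a}(s)$ of $H$ have the same diagonal part, so they are equal. By \eqref{power}, this gives $\Phi^b(s,t)=(s*'s,s*'t)$, so $\Phi^b$ has order $a$. Likewise $\Phi^a$ has order $b$, and hence $\Phi$ has order $ab$. The germ of $(S,*)$ is thus generated by the $x_s$ and has order $(ab)^n$, so it is $H$.
\end{proof}

\begin{cor}
Let $d=\alpha_1\cdots\alpha_r$ be as in Theorem \ref{main}. The map $*\mapsto(*_{\alpha_1},\dots,*_{\alpha_r})$ is a bijection from the cycle set structures of class $d$ on $S$ to the tuples of cycle set structures on $S$ of classes $\alpha_1,\dots,\alpha_r$ whose germs commute pairwise.
\end{cor}

\begin{proof}
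The map is well defined and injective by Theorem \ref{main}. Given such a tuple, with germs $A_i$, repeated use of Proposition \ref{converse} shows that $A_1\cdots A_r$ is the germ $\Gb$ of a cycle set of class $d$. The inclusion $A_i\subseteq\Gb_{\alpha_i}$ is an equality because the orders agree, so by \eqref{recover} the $i$-th given operation is $*_{\alpha_i}$.
\end{proof}

\end{document}
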